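\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fl}{{\overline{\mathbb F}_\ell}}
\newcommand{\ql}{{\overline{\mathbb Q}_\ell}}
\newcommand{\zl}{{\overline{\mathbb Z}_\ell}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ind}{\mathrm{Ind}}
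\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Oo}{\mathrm O}
\newcommand{\Uu}{\mathrm U}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tsigma}{\tilde\sigma}
\newcommand{\brho}{\boldsymbol\rho}

\title{A sharp bound for lifting representations of classical groups at banal primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a symplectic, split orthogonal or quasi-split unitary group over a $p$-adic field, or any classical group of Witt index at least $7$, and let $h$ be its Coxeter number. Let $\ell$ be a banal prime and $e$ the order of the residue cardinality modulo $\ell$. For $\ell$ larger than a constant depending only on the rank, we show that all irreducible smooth $\fl$-representations of $G$ lift to $\ql$ if and only if $e>h-5$. If $e\le h-5$, we construct a representation without a lift, whatever the size of $\ell$. In particular, contrary to a recent claim, banality alone does not guarantee lifting.
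\end{abstract}

\section{Introduction}
Let $F$ be a finite extension of $\mathbb Q_p$, let $E$ be $F$ or a quadratic extension of $F$, and let $q$ and $q_E$ be the cardinalities of their residue fields. Let $G$ be a \emph{classical group}, that is, the isometry group of a non-degenerate symplectic, quadratic or hermitian space over $E$, and let $r$ be the Witt index. Fix a prime $\ell\ne p$. A great deal is known about the complex representations of $G$, see \cite{Art13,Moe14}, and one would like to carry this knowledge over to the $\fl$-representations studied by Vign\'eras \cite{Vig96}. The most direct way is reduction. An irreducible smooth $\ql$-representation is a \emph{lift} of an irreducible $\fl$-representation $\pi$ if it contains a stable $\zl$-lattice with reduction $\pi$.

For a finite group of order prime to $\ell$, every irreducible representation lifts. The corresponding condition for $G$ is the following.
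\begin{definition}
The prime $\ell$ is \emph{banal} for $G$ if it divides the pro-order of no compact open subgroup of $G$.
\end{definition}
At a banal prime all cuspidal representations lift, by Dat, Helm, Kurinczuk and Moss \cite{DHKMb}. The same is stated for all irreducible representations of inner forms of general linear groups in \cite[Th\'eor\`eme 6.1]{MS13}. For symplectic, split orthogonal and unramified unitary groups it is the main theorem of Droschl \cite{Dro26}. We show that for these groups banality is not sufficient, however large $\ell$ is, and we find the exact condition that has to be added for large $\ell$.

Write $e$ for the order of $q_E$ modulo $\ell$. Let $h$ be the Coxeter number of $G$ over $\overline F$, and let $N$ be the dimension of the standard representation of the dual group:
\[
\begin{array}{c|cccc}
G&\Sp_{2n}&\Oo_{2n+1}&\Oo_{2n}&\Uu_n\\\hline
h&2n&2n&2n-2&n\\
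N&2n+1&2n&2n&n
\end{array}
\]
\begin{mainthm}\label{T:main}
Let $G$ be a symplectic, split orthogonal or quasi-split unitary group, or any classical group with $r\ge7$. Let $\ell$ be banal for $G$.
\begin{enumerate}
\item There is a constant $C(r)$, depending only on $r$, such that if $e>h-5$ and $\ell>C(r)$, then every irreducible smooth $\fl$-representation of $G$ has a lift.
\item If $e\le h-5$, then some irreducible subquotient of an unramified principal series of $G$ over $\fl$ has no lift.
\end{enumerate}
\end{mainthm}
For example, $7$ has order $7$ modulo $29$, so $\ell=29$ is banal for $\Sp_{12}(\mathbb Q_7)$. With $\nu$ the absolute value, our proof shows that
\[\nu^3\times\nu^3\times\nu^2\times\nu^2\times\nu\times\nu\rtimes1\]
has an irreducible subquotient modulo $29$ without a lift.

For $\Sp_{2n}$ and split $\Oo_{2n+1}$, the primes in part (2) are those with $e$ odd and $n<e\le2n-5$. For split $\Oo_{2n}$ they are those with $e$ odd and $n<e\le 2n-7$. For unramified $\Uu_n$ they are those for which $-q$ has order $2e$ and $n/2<e\le n-5$. Zsigmondy's theorem on primitive prime divisors now gives the following.
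\begin{maincor}
Over every $F$, the split groups $\Sp_{2n}$ and $\Oo_{2n+1}$ with $n\ge6$, the split groups $\Oo_{2n}$ with $n\ge8$, and the unramified groups $\Uu_n$ with $n\ge11$ have a banal prime at which some irreducible representation does not lift. For smaller $n$, all irreducible representations lift at every banal prime above an absolute constant.
\end{maincor}
Thus \cite[Theorem 1]{Dro26} does not hold as stated. For $\Sp_{2n}$, the proof of \cite[Lemma 2.4]{Dro26} uses the inequality $e>2n$, which does not follow from banality when $e$ is odd. There is also a second, independent obstruction: the torsion found by Williamson \cite{Wil14,Wil17} shows that the hypothesis $\ell>C(r)$ cannot be removed, see Remark \ref{R:torsion}. We use no result of \cite{Dro26} or \cite{MS13}.

The proof has three ingredients.

\textbf{Intertwining operators and progenerators}

We attach to each cuspidal support over $\fl$ an explicit algebra over a ring of $\ell$-adic integers. Its simple modules correspond to the irreducible representations with this support, and the correspondence preserves liftability in both directions. This is an integral and completed version of the computations of Heiermann \cite{Hei11} and Solleveld \cite{Sol22} with Bernstein's progenerator. The algebras are relatives of the quiver Hecke algebras of \cite{KL09,Rou12} and of their type $B$ versions \cite{VVb}. Their description by conditions on poles is in the spirit of \cite{GKV97}.

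\textbf{Cuspidal lines}

If some lift of the cuspidal support retains all the rank one reducibilities that are present modulo $\ell$, the algebra is one of finitely many defined over number rings, and its simple modules lift for large $\ell$. Such a lift can fail to exist, because a cuspidal line closes up to a circle modulo $\ell$. Banality does not prevent the parameter from filling this circle. It does force one of the two centres of symmetry of the circle to have bad parity, and we split off the part of the algebra near that centre.

\textbf{Quiver Hecke algebras}

For $e>h-5$ the part that has been split off is, with one exception which we treat by hand, a quiver Hecke algebra of type $A_2$ or $A_3$. Its simple modules factor by a theorem of Berenstein and Zelevinsky \cite{BZ93}, and deforming the factors independently produces a lift. For $e\le h-5$ there is room for the dimension vector $(2,2,2,1)$ of type $A_4$, which carries a module that is too rigid to be deformed in this way. This dimension vector is familiar from the list of indecomposable preprojective modules in \cite{GLS05}.

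\section{Preliminaries}
Throughout, $\ell$ is banal for $G$. We fix an isomorphism $\ql\cong\mathbb C$ and use positive square roots of powers of $p$. We denote by $\cO$ the ring of integers of a finite extension of $\mathbb Q_\ell$, which we enlarge whenever convenient, and by $\varpi$ a uniformizer of $\cO$. Parabolic induction is normalized. We write $\nu=\lvert\det\rvert_E$. For a representation $\rho$ of $\GL_d(E)$ we write $\rho^*$ for the $\mathrm{Gal}(E/F)$-conjugate of its contragredient, and we call $\rho$ \emph{self-dual} if $\rho^*\cong\rho$.

Every irreducible $\fl$-representation of $G$ is a subquotient of a representation induced from an irreducible cuspidal representation
\begin{equation}\label{E:sigma}
\sigma=\rho_1\otimes\dots\otimes\rho_m\otimes\sigma_0\quad\text{of}\quad M=\GL_{d_1}(E)\times\dots\times\GL_{d_m}(E)\times G_0,
\end{equation}
where $G_0$ is a classical group other than the split $\Oo_2$. Let $M^0\subseteq M$ be the subgroup on which the $m$ determinants are units. Orthogonal groups are not connected. As the identity component has index two and $\ell$ is odd, the results that we quote for connected groups extend to them by Clifford theory; compare \cite{Hei17}.

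\subsection{Banal primes}
\begin{lemma}\label{L:banal}
The prime $\ell$ is odd and $r<e<\ell$. If $G$ is symplectic, split orthogonal or quasi-split unitary, then $N<2e$. For any $G$, if $e\le N$, one of the following holds.
\begin{enumerate}
\item[(a)] $q_E=q$ and $e$ is odd.
\item[(b)] $q_E=q^2$ and $(-q)^e\equiv-1\pmod\ell$.
\item[(c)] $G$ is even orthogonal, $e=N$, and the discriminant character is not the unramified character of order two.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because $G$ contains $-1$ and $\GL_r(E)$. For the groups in the second claim we have $N\le2r+1$.

Let $e\le N$. If $q_E=q^2$ and (b) fails, then $(-q)^e\equiv1$, so $e$ is odd and $\ell\mid q^e+1$. This contradicts banality, since $G$ contains the unramified group $\Uu_e$. If $q_E=q$ and $e$ is even, then $\ell\mid q^{e/2}+1$. Hence $\ell$ divides the orders of $\Sp_e(\mathbb F_q)$, $\Oo_{e+1}(\mathbb F_q)$ and $\Oo^-_e(\mathbb F_q)$. By the tables of \cite{Tit79}, unless (c) holds, one of these groups occurs up to isogeny and components in the reductive quotient of a parahoric subgroup.
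\end{proof}

\subsection{Integral representations}
\begin{theorem}[{\cite[\S4]{DHKMb}}]\label{T:cusp}
The representation $\sigma$ has a lift, and a stable $\cO$-lattice in it is a finitely generated projective smooth $\cO[M^0]$-module. Every irreducible subquotient of $\Ind_P^G\sigma$ is a quotient of $\Ind_Q^G\sigma$ for some parabolic subgroup $Q$ with Levi factor $M$.
\end{theorem}
The subgroup generated by $M^0$ and the centre has index prime to $\ell$, since $d_j\le r<\ell$. By projectivity, a lift of $\sigma$ is therefore determined by its central character. It follows that the unramified characters congruent to $1$ act simply transitively on the lifts. In particular $\sigma_0$ has a unique lift $\tsigma_0$, and a self-dual cuspidal representation of $\GL_d(E)$, $d\le r$, has a unique self-dual lift.

\subsection{Reducibility points}
We identify a cuspidal $\ql$-representation of $\GL_d(E)$ with its Langlands parameter. A self-dual one has a \emph{type}: it is orthogonal or symplectic if $E=F$, and it has a sign if $E\ne F$. The dual group of $G$ has a type as well, which for $\Uu_n$ is the sign $(-1)^{n-1}$. Let $[a]$ be the irreducible representation of $\mathrm{SL}_2$ of dimension $a$.
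\begin{theorem}[{\cite{Moe14}, see also \cite[\S1]{Hei17}}]\label{T:red}
For each self-dual cuspidal $\ql$-representation $\tau$ there is a unique real $s(\tau)\ge0$ such that $\tau\nu^{s(\tau)}\rtimes\tsigma_0$ is reducible. It lies in $\ZZ$ if $\tau$ has the type of the dual group, and in $\frac12+\ZZ$ otherwise. The parameter of $\tsigma_0$ is
\[\bigoplus_{\tau}\tau\otimes\bigl([2s(\tau)-1]\oplus[2s(\tau)-3]\oplus\cdots\bigr),\]
where only positive dimensions are taken. It has dimension $N-2\sum_jd_j$. For even orthogonal groups its determinant is the discriminant character.
\end{theorem}

\section{Local algebras}\label{S:local}
Let $S=\cO[[x_1,\dots,x_m]]$, with fraction field $\cK$.
\begin{definition}
A \emph{datum} $\cD$ of rank $m$ consists of the following.
\begin{enumerate}
\item A set $\Sigma=-\Sigma$ of \emph{roots} of the form $\pm x_i\pm x_j$ ($i\ne j$) or $\pm x_j$, and a group $W$ of signed permutations of the variables which preserves $\Sigma$.
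\item A $W$-stable subset $\Phi\subseteq\Sigma$ whose reflections $s_\alpha$ lie in $W$, and a normalized $2$-cocycle $\eta$ of $W/\langle s_\alpha:\alpha\in\Phi\rangle$ with values in the $|W|$-th roots of unity.
\item Non-zero elements $\psi_\alpha\in S$, $\alpha\in\Sigma$, given up to units and permuted by $W$, which are pairwise coprime and prime to the elements of $\Phi$.
\end{enumerate}
Let $\Psi$ be the set of $\alpha$ for which $\psi_\alpha$ is not a unit. The datum is \emph{centred} if $\psi_\alpha=\alpha$, up to a unit, for all $\alpha\in\Psi$.
\end{definition}
Let $\bigoplus_{w\in W}\cK T_w$ be the crossed product twisted by $\eta$. Let $\cN$ be the subring generated by $S$, the $T_w$ and the Demazure operators $\alpha^{-1}(1-T_{s_\alpha})$, $\alpha\in\Phi$. The roots cut $\mathbb R^m$ into chambers. For a chamber $P$ let $f_P$ be the product of the $\psi_\alpha$ with $\alpha$ positive on $P$. We set
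\[A_{Q,P}=\cN\cap f_Q\cN f_P^{-1},\qquad A=A(\cD)=\bigoplus_{Q,P}A_{Q,P},\]
with matrix multiplication. This algebra is finite over the central subring $Z=S^W$. An $A$-module $L$ has one component $L_P$ for each chamber. By a \emph{simple module} we mean, unless stated otherwise, a simple module over $\fl$. A \emph{lift} of it is an $A$-module, free of finite rank over $\cO$, which reduces to it.

Let $\Sigma(Q,P)$ be the set of roots that are positive on $Q$ and negative on $P$. Put $c_\alpha=\psi_\alpha/\alpha$ for $\alpha\in\Phi$ and $c_\alpha=\psi_\alpha$ otherwise, and put $c(Q,P)=\prod_{\alpha\in\Sigma(Q,P)}c_\alpha$. We have $T_w\in A_{wP,P}$. If $\Sigma(Q,P)=\{\alpha\}$, then $A_{Q,P}$ contains
\[\gamma_{Q,P}=\begin{cases}c_\alpha&\alpha\notin\Phi,\\ c_\alpha(1-T_{s_\alpha})&\alpha\in\Phi.\end{cases}\]
In the second case this uses that $Q=s_\alpha P$, and that $s_\alpha$ multiplies $f_Q/\psi_\alpha=f_P/\psi_{-\alpha}$ by a unit congruent to $1$ modulo $\alpha$.

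For any $P,Q$ and $w\in W$, choose a minimal gallery $wP=P_0,\dots,P_k=Q$ and put
\begin{equation}\label{E:basis}
X_w=\gamma_{P_k,P_{k-1}}\cdots\gamma_{P_1,P_0}T_w=c(Q,wP)T_w+\sum_{w'}a_{w'}T_{w'}.
\end{equation}
Each $w'$ in the sum arises by folding the gallery at one or more walls in $\Phi$. Hence, for any $W$-invariant weights $n_\alpha=n_{-\alpha}\ge0$ that are positive on $\Phi$, the total weight of $\Sigma(Q,w'P)$ is smaller than that of $\Sigma(Q,wP)$. In particular $l(w')<l(w)$, where $l(w)=|\Phi\cap\Sigma(Q,wP)|$.

\begin{lemma}\label{L:basis}
Any family in $A_{Q,P}$ whose $w$-th member lies in $S^\times c(Q,wP)T_w+\sum_{l(w')<l(w)}\cK T_{w'}$ is a basis of the left $S$-module $A_{Q,P}$. In particular the $X_w$ form a basis.
\end{lemma}
\begin{proof}
Let $a=\sum a_wT_w\in A_{Q,P}$ and choose $w$ with $a_w\ne0$ and $l(w)$ maximal. Let $\Delta$ be the product of the roots in $\Phi\cap\Sigma(Q,wP)$. The ring $\cN$ has the usual $S$-basis of elements $\partial_uT_{w_0}$, where $l(w_0)=0$ and $\partial_u$ is a product of Demazure operators along a reduced word, for the simple system of $\Phi$ defined by $Q$. Its member indexed by $w=uw_0$ is $\pm\Delta^{-1}T_w$ plus terms with smaller $l$. So $a\in\cN$ gives $a_w\Delta\in S$, and $f_Q^{-1}af_P\in\cN$ gives $a_w\Delta f_{wP}/f_Q\in S$. As the $\psi_\alpha$ are pairwise coprime, $a_w\in S\,c(Q,wP)$. Subtract a multiple of the $w$-th member of the family and continue by descending induction.
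\end{proof}
There is an obvious product of data, in disjoint sets of variables. By Lemma \ref{L:basis}, $A(\cD_1\times\cD_2)$ is the completed tensor product of $A(\cD_1)$ and $A(\cD_2)$.

\begin{lemma}\label{L:weight}
Let $\tilde L$ be a lift of $L$, and let $z\colon S\to\ql$ be an eigenvalue of $S$ on $\tilde L_P\otimes\ql$. If every root $\alpha$ with $z(\psi_\alpha)=0$ has the same sign on $P$ and on $Q$, then $L_Q\ne0$.
\end{lemma}
\begin{proof}
The element $\prod_{\alpha\in\Sigma(Q,P)}\psi_\alpha$ lies in $A_{Q,P}$, and likewise with $P$ and $Q$ exchanged. The product of these two elements factors through $\tilde L_Q$ and does not vanish at $z$.
\end{proof}

\begin{lemma}\label{L:centred}
Let $\cD$ be centred, and let $\ell$ be large in terms of its rank. Then every simple module has a lift on which each element of $Z$ acts by its constant term.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive $|W|$-th root of unity. The definition of $A$ makes sense with $\mathbb S=\ZZ[\zeta][x_1,\dots,x_m]$ in place of $S$. It gives a finite $\mathbb S^W$-algebra $\mathbb A$, and only finitely many such algebras arise in each rank. Since $Z$ is flat over $\mathbb S^W$ and $S=\mathbb S\otimes_{\mathbb S^W}Z$, we have $A=\mathbb A\otimes_{\mathbb S^W}Z$.

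Divide $\mathbb A$ by the invariants without constant term, which kill all simple modules. The quotient is a finite $\ZZ[\zeta]$-algebra, independent of $\ell$. After passing to the integers of a larger number field and inverting finitely many primes, it becomes an extension of a product of matrix algebras by a nilpotent ideal. The claim follows for all other primes.
\end{proof}

Let $\cD'$ and $\cD$ be data with the same $W$ and $\eta$. A \emph{specialization} from $\cD'$ to $\cD$ is a pair of $W$-equivariant maps $(\varphi,\iota)$ as follows. The map $\varphi\colon S'\to S$ is a surjection of $\cO$-algebras whose kernel is generated by invariants. The map $\iota$ is a linear map between the spaces of real linear forms, and it induces bijections $\Phi'\to\Phi$ and $\Psi'\to\Psi$ up to positive factors. We require $s_\beta=s_{\iota\beta}$ and $\varphi(\beta)\in S^\times\iota\beta$ for $\beta\in\Phi'$, and $\varphi(\psi'_\beta)\in S^\times\psi_{\iota\beta}$ for $\beta\in\Psi'$. For each chamber $P$ of $\cD$, choose a chamber $P^\sharp$ of $\cD'$ whose closure contains the image of a point of $P$ under the transpose of $\iota$.

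\begin{lemma}\label{L:spec}
The simple $A(\cD)$-modules are the non-zero modules of the form $(L'_{P^\sharp})_P$, with $L'$ a simple $A(\cD')$-module. Such a module lifts if $L'$ has a lift killed by $\ker\varphi$.
\end{lemma}
\begin{proof}
The map $\varphi$ extends to $\cN'\to\cN$. A root $\beta\in\Phi'\cup\Psi'$ has the same sign on $P^\sharp$ as $\iota\beta$ has on $P$. So $\varphi$ maps $A'_{Q^\sharp,P^\sharp}$ to $A_{Q,P}$, and by Lemma \ref{L:basis} it maps a basis to a basis. Thus $A_{Q,P}=A'_{Q^\sharp,P^\sharp}/(\ker\varphi)$. Up to Morita equivalence, $A$ is therefore cut out of $A'/(\ker\varphi)$ by an idempotent. Finally, $\ker\varphi$ is generated by non-units of $Z'$, so it kills every simple module.
\end{proof}

\subsection{Quiver Hecke algebras}
Orient the Dynkin diagram of type $A_k$. The \emph{datum of type $A$} with dimension vector $(v_1,\dots,v_k)$ has $v_i$ variables of colour $i$. Its roots are all differences of variables, $W$ is the group of permutations preserving the colours, and $\eta=1$. The set $\Phi$ consists of the differences within a colour, $\Psi$ consists of the differences along the arrows, and the datum is centred.

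A chamber determines a \emph{word}, which lists the colours in increasing order of the variables. Identify $P$ and $wP$ by means of $T_w$. Then the action of $S$ and the $\gamma_{Q,P}$ on $\bigoplus_PS$ becomes the completion of the faithful polynomial representation of the quiver Hecke algebra \cite{KL09,Rou12}. By Lemma \ref{L:basis}, $A$ is Morita equivalent to the completion of that algebra. The \emph{words of $L$} are those of the chambers with $L_P\ne0$. We use the following known facts.
\begin{enumerate}
\item[(Q1)] The character of a convolution product $L\circ L'$ is the shuffle product of the characters. The characters of the simple modules are linearly independent \cite[\S\S2.6, 3.2]{KL09}.
\item[(Q2)] Deleting a final letter $i$ is an exact functor $e_i$. If $L$ is simple and no word of $L$ ends in $ii$, then $e_iL$ is simple or zero \cite[\S3.2]{KL09}.
\item[(Q3)] Suppose that any two letters $i$ of a word $\mathbf i$ are separated by at least two letters from $\{i-1,i+1\}$. Then there is a module $H(\mathbf i)$ whose character is the sum of the words obtained from $\mathbf i$ by commuting letters that differ by at least two \cite{KR10}.
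\item[(Q4)] In type $A_3$ and characteristic zero, every simple module on which the variables are nilpotent is a convolution product of modules whose dimension vectors are $(1,2,1)$ or have all entries at most $1$.
\end{enumerate}
For (Q4), the simple modules correspond to the dual canonical basis \cite{VVa,Rou12}. In type $A_3$ this basis consists of monomials in twelve quantum minors, which have the stated weights \cite{BZ93}.

\section{Intertwining operators}
Fix $\sigma$ as in \eqref{E:sigma}. Put $\rho_{-j}=\rho_j^*$, and let indices run through $\pm1,\dots,\pm m$. A \emph{base point} is a lift $\tsigma=\trho_1\otimes\dots\otimes\trho_m\otimes\tsigma_0$ such that $\trho_i\cong\trho_j$ whenever $\rho_i\cong\rho_j$, where $\trho_{-j}=\trho_j^*$. Fix one, realized over $\cO$. The stabilizers of $\sigma$ and of $\tsigma$ in $N_G(M)/M$ both equal the group $W$ of signed permutations $w$ with $\rho_{w(j)}\cong\rho_j$ for all $j$.

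Let $B=\cO[M/M^0]=\cO[t_1^{\pm1},\dots,t_m^{\pm1}]$ and $t_{-j}=t_j^{-1}$. Let $\sigma_B$ be the universal unramified twist of $\tsigma$, with factors $\brho_j=\trho_j\otimes t_j^{\mathrm{val}_E\det}$. Put $x_j=t_j-t_j^{-1}$. The completion of $B$ at $(\varpi,t_1-1,\dots,t_m-1)$ is $S=\cO[[x_1,\dots,x_m]]$, and its $\ql$-points are the lifts of $\sigma$. We put
\[\Pi_P=\Ind_P^G(\sigma_B\otimes_BS).\]
The parabolic subgroups $P$ with Levi factor $M$ correspond to the chambers of the set $\Sigma$ of roots $x_i-x_j$ ($i\ne\pm j$) and $x_j$. Here $x_j$ is omitted if $G_0=\Oo_0$ and $\rho_j$ is a character. We write $t^\alpha=t_i/t_j$, respectively $t^\alpha=t_j$.

Represent $W$ by signed permutation matrices in a Witt basis. Choose $\ZZ[1/p]$-valued Haar measures on the root subgroups, compatible with these matrices and giving some compact open subgroup volume one. Let $J_{Q|P}\colon\Pi_P\otimes\cK\to\Pi_Q\otimes\cK$ be the standard intertwining operators \cite[IV]{Wal03}. They are multiplicative along minimal galleries. For $w\in W$, left translation and an isomorphism ${}^w\tsigma\cong\tsigma$ give $w$-semilinear isomorphisms $\lambda_w\colon\Pi_P\to\Pi_{wP}$. These commute with the operators $J$, and they are multiplicative up to constants in $\cO^\times$ that do not depend on $P$.

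Let $c^0_\alpha$ be the rational function of $t^\alpha$ with value $1$ at $0$ and with the following simple zeros and poles.
\begin{itemize}
\item For $\alpha=x_i-x_j$: zeros where $\brho_i\cong\brho_j\nu$, and poles where $\brho_i\cong\brho_j$.
\item For $\alpha=x_j$: zeros where $\brho_j\cong\tau\nu^{s(\tau)}$, and poles where $\brho_j\cong\tau$, for all self-dual $\tau$ with $s(\tau)>0$.
\end{itemize}
We have $w(c^0_\alpha)=c^0_{w\alpha}$. The rank one theory of Harish-Chandra and Silberger, recalled in \cite[\S1]{Hei11}, says the following. If $\Sigma(Q,P)=\{\alpha\}$, then
\[J_{P|Q}J_{Q|P}=\kappa_\alpha c^0_\alpha c^0_{-\alpha}\]
for a constant $\kappa_\alpha=\kappa_{-\alpha}$. Moreover, in characteristic zero the poles of $J_{Q|P}$ are simple and are those of $c^0_\alpha$.

The zeros and poles of $c_\alpha^0$ are $\ell$-adic units, and the integral defining $J_{Q|P}$ expands as a Laurent series with integral coefficients. So $J_{Q|P}$ has no pole along $\varpi$. Its reduction is non-zero, as one sees on functions supported near the identity. By generic irreducibility modulo $\ell$ \cite[Theorem 5.1]{Dat05}, it follows that $\kappa_\alpha\in\cO^\times$. Put $c_\alpha=\kappa_\alpha^{1/2}c_\alpha^0$, with the same square root for all roots in $\pm W\alpha$. Define
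\[\Phi=\{x_i-x_j:\rho_i\cong\rho_j\}\cup\{x_j:\rho_j\cong\rho_j^*,\ s(\trho_j)>0\}.\]
Then $c_\alpha=\psi_\alpha/\alpha$ for $\alpha\in\Phi$ and $c_\alpha=\psi_\alpha$ otherwise, where $\psi_\alpha\in S$ is an equation for the lifts of $\sigma$ that are zeros of $c_\alpha^0$. We call these loci the \emph{reducibility divisors}. They are distinct from each other and from the poles, so the $\psi_\alpha$ satisfy the conditions for a datum. The datum is centred if all reducibility divisors pass through the base point.

\begin{prop}\label{P:hom}
There is a cocycle $\eta$ such that, for the resulting datum $\cD(\tsigma)$, one has $\Hom_{Z[G]}(\Pi_P,\Pi_Q)=A_{Q,P}$, compatibly with composition.
\end{prop}
\begin{proof}
The operators $c(Q,P)^{-1}J_{Q|P}$ form a transitive system of isomorphisms. We use it to view all $\Pi_P$ as lattices in a single $\cK[G]$-module $I$, so that $J_{Q|P}=c(Q,P)$. The $\lambda_w$ become semilinear automorphisms $T_w$ of $I$ with $T_w\Pi_P=\Pi_{wP}$. By the Geometric Lemma, $\End_{\cK[G]}(I)=\cK$. By Galois theory, a $Z$-linear endomorphism of $I$ is a sum of $w$-semilinear ones. Hence $\End_{Z[G]}(I)=\bigoplus_w\cK T_w$.

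Let $\alpha\in\Phi$. The normalized operators have no pole along $\alpha$, so all $\Pi_P$ have the same localization at the prime $(\alpha)$. Choose $P,Q$ with $\Sigma(Q,P)=\{\alpha\}$. The operator $J_{Q|P}$ is induced from a Levi subgroup in which $M$ is maximal, and there only two double cosets contribute to the Jacquet module. On functions supported in the open one, the integral at the identity is a finite sum. So the residue of $J_{Q|P}$ along $\alpha$ factors through the closed double coset, and by Schur's lemma it is a multiple of $\lambda_{s_\alpha}$. Thus $T_{s_\alpha}$ is a scalar modulo $\alpha$.

As $T_{s_\alpha}^2$ is constant, we may rescale $T_{s_\alpha}$ by a constant so that this scalar is $1$. This normalization is canonical. Hence $T_{s_\alpha}^2=1$ and $T_wT_{s_\alpha}T_w^{-1}=T_{s_{w\alpha}}$, and these relations imply the braid relations. So the cocycle of the $T_w$ can be taken to be inflated from $W/\langle s_\alpha\rangle$. After enlarging $\cO$, it can be taken with values in the $|W|$-th roots of unity. This defines $\eta$.

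The element $\gamma_{Q,P}$ is $J_{Q|P}$ if $\alpha\notin\Phi$, and $J_{Q|P}-c_\alpha\lambda_{s_\alpha}$ if $\alpha\in\Phi$. In both cases it has no pole along any prime of height one in $S$, so it maps $\Pi_P$ to $\Pi_Q$. By Lemma \ref{L:basis}, $A_{Q,P}\subseteq\Hom_{Z[G]}(\Pi_P,\Pi_Q)$.

Conversely, suppose that $a=\sum_wa_wJ_{Q|wP}\lambda_w$ maps $\Pi_P$ to $\Pi_Q$, with $a_w\in\cK$. Choose $w$ with $a_w\ne0$ such that $P\backslash Pw^{-1}Q$ has maximal dimension. Take $f\in\Pi_P$ supported in a small neighbourhood of $Pw^{-1}$ in $P\backslash G$. Then $f$ vanishes on the double cosets of the other terms of $a$. Hence $(af)(1)$ is $a_w$ times an integral over a compact set, and this integral can be any vector of $\sigma_B\otimes_BS$. It follows that $a_w\in S$. The dimension of $P\backslash Pw^{-1}Q$ is the weight of $\Sigma(Q,wP)$ when each root is weighted by the dimension of its root subgroup. By \eqref{E:basis}, we can subtract $a_wX_w$ and conclude by induction.
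\end{proof}

\section{Progenerators}
\begin{theorem}\label{T:local}
The irreducible subquotients of $\Ind_P^G\sigma$ are in bijection with the simple modules of $A(\cD(\tsigma))$. A subquotient has a lift if and only if the corresponding module has one.
\end{theorem}
\begin{proof}
By Theorem \ref{T:cusp} and \cite[Corollary 1.5]{DHKMa}, the $\cO[G]$-module $\Pi=\bigoplus_P\Ind_P^G\sigma_B$ is finitely generated and projective. So $\Hom_G(\Pi,-)$ is exact and commutes with extension of scalars. Over $\fl$ and over $\ql$, it is a bijection from the irreducible representations that it does not kill to the simple right $\End_G(\Pi)$-modules. We pass to left modules by taking linear duals.

Let $\widetilde W$ be the finite group of pairs $(w,\chi)$, with $w\in N_G(M)/M$ and $\chi$ unramified, such that ${}^w\tsigma\cong\tsigma\chi$. It acts on $B$. The ring $B^{\widetilde W}$ is central in $\End_G(\Pi)$, because over $\ql$ it is the Bernstein centre of the block. The stabilizer in $\widetilde W$ of the trivial character modulo $\ell$ is $W$. So the completion of $B^{\widetilde W}$ at the corresponding maximal ideal is $Z$, and $\Pi\otimes_{B^{\widetilde W}}Z$ is a direct sum of copies of the $\Pi_P$, each of which occurs. By Proposition \ref{P:hom}, $\End_G(\Pi)\otimes_{B^{\widetilde W}}Z$ is Morita equivalent to $A$. Its simple modules correspond to the irreducible quotients of the various $\Ind_Q^G\sigma$. By Theorem \ref{T:cusp}, these are the irreducible subquotients of $\Ind_P^G\sigma$.

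Let $\pi$ correspond to $L$. A lattice in a lift of $\pi$ gives a lattice for $\End_G(\Pi)$, which descends to some $\cO$. The ring $B^{\widetilde W}$ acts on it by a character that extends to $Z$, so we obtain a lift of $L$. Conversely, a lift of $L$ corresponds to an irreducible subquotient $\tilde\pi$ of a representation induced from a lift of $\sigma$. Thus $\tilde\pi$ is integral, and $\Hom_G(\Pi,-)$ kills no constituent of its reduction. By exactness this reduction is $\pi$.
\end{proof}

\section{Cuspidal lines}\label{S:lines}
We now choose the base point. Let $\cV$ be the multiset consisting of $\rho_{\pm1},\dots,\rho_{\pm m}$ and, for each self-dual $\tau$, the reductions of
\[\tau\nu^u,\qquad u\in s(\tau)+\ZZ,\quad|u|<s(\tau),\]
each taken $s(\tau)-|u|$ times. By Theorem \ref{T:red}, the dimensions of the members of $\cV$ add up to $N$, where a representation of $\GL_d(E)$ is counted as having dimension $d$.

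A \emph{line} is a set $\cL=\{\rho_j\nu^i:i\in\ZZ\}$. We write $o$ for its cardinality and $d$ for the dimension of its members. Comparing central characters gives $e\mid do$. In particular $o\ge2$, since $d\le r<e$. The line is \emph{full} if all its members occur in $\cV$. Every root in $\Phi\cup\Psi$ involves only one pair of lines $\{\cL,\cL^*\}$, so the base point can be chosen separately for each pair.

Suppose that $\cL=\cL^*$. Then $\cL=\{\rho\nu^u:u\in\epsilon+\ZZ\}$, with $\rho$ self-dual and $\epsilon\in\{0,\frac12\}$. We regard $u$ modulo $o$ as a point on a circle, on which duality acts by $u\mapsto-u$. Let $v(u)$ be the multiplicity of $\rho\nu^u$ in $\cV$. We call $0$ and $o/2$ the \emph{ends} of the line. The representation $\rho'=\rho\nu^{o/2}$ is self-dual too. Let $\trho,\trho'$ be the self-dual lifts of $\rho,\rho'$, and put $s=s(\trho)$ and $s'=s(\trho')$. The end $0$ is \emph{good} if $s\in\epsilon+\ZZ$, and the end $o/2$ is \emph{good} if $o/2+s'\in\epsilon+\ZZ$. An end that is not good is \emph{bad}.

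If $\tau\nu^{s(\tau)}$ reduces to the point $u$, then $2(u-s(\tau))\in o\ZZ$. Hence $\tsigma_0$ contributes to $\cL$ only through the good ends. A good end $0$ contributes $\lfloor s^2\rfloor$ members of $\cV$, at the points $|u|<s$. If $s>0$, it also contributes a reducibility divisor $\brho_j\cong\trho\nu^s$ for each $\rho_j$ at the point $s$. The same holds at the other end.

For a point $u_0\in[0,o/2]$, \emph{cutting at $u_0$} means that a representation $\rho_j$ at the point $u$ is lifted to
\[\trho\nu^u\quad\text{if }|u|<u_0,\qquad\qquad\trho'\nu^{u-o/2}\quad\text{if }u_0\le u\le o-u_0.\]

\begin{lemma}\label{L:notfull}
On a line that is not full, the base point can be chosen so that all reducibility divisors belonging to this line pass through it.
\end{lemma}
\begin{proof}
If $\cL\ne\cL^*$, remove a point that does not occur in $\cV$. Lift the remaining interval compatibly with multiplication by $\nu$, and lift $\cL^*$ by duality. If $\cL=\cL^*$, cut at a point with $v(u_0)=0$. The two arcs that remain after removing $\pm u_0$ are lifted compatibly with duality and with $\nu$. At good ends, $v(u_0)=0$ forces $s\le u_0$ and $s'\le o/2-u_0$. So the divisors coming from the ends also pass through the base point.
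\end{proof}

\begin{lemma}\label{L:parity}
Let $\cL=\cL^*$ and $do=e\le N$. In cases (a) and (b) of Lemma \ref{L:banal}, exactly one end is good.
\end{lemma}
\begin{proof}
By Theorem \ref{T:red}, we must show that $\trho$ and $\trho'$ have the same type if and only if $o$ is odd. The quotient $\omega$ of their central characters is the unramified character of order at most two that lifts $|\cdot|_E^{e/2}$. If $d$ is odd and $E=F$, both representations are orthogonal. If $d$ is odd and $E\ne F$, the sign of each is that of its determinant, so the two signs agree exactly when $\omega$ is trivial on $F^\times$.

In case (a), $d$ and $o$ are odd. If $E\ne F$, the extension is ramified, so $\omega$ is trivial on $F^\times$. This settles (a).

In case (b), the value of $\omega$ at a uniformizer of $F$ is congruent to $q^{-e}$, so it is $(-1)^{e+1}$. It remains to see that $d$ is odd. The character $\nu^o$ has order $d$ and fixes $\rho$. Its lift of order $d$ fixes $\trho$, because lifts are determined by their central characters. So the parameter of $\trho$ is induced from a character $\chi$ of the unramified extension of $E$ of degree $d$. If $\phi$ is the Frobenius over $F$, then $\chi$ has $d$ distinct conjugates under $\phi^2$. Self-duality gives $\chi^{-1}=\chi\circ\phi^i$ with $i$ odd. Then $\phi^{2i}$ fixes $\chi$, so $d\mid i$.
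\end{proof}

\begin{lemma}\label{L:full}
Assume that $N<2e$ and that $\cL$ is full. Then $\cL$ is the only full line, $\cL=\cL^*$, $do=e\le N$, and
\begin{equation}\label{E:excess}
\sum_{u\bmod o}(v(u)-1)\le\frac{N-e}{d}<o.
\end{equation}
At a good end we have $s\le o/2$, respectively $s'\le o/2$. At least one end is bad.
\end{lemma}
\begin{proof}
A full line accounts for dimension at least $do$ in $\cV$, and $e\mid do$. Since $\cV$ is self-dual of dimension $N<2e$, the first assertions follow. In particular $\cL$ contains fewer than $2o$ members of $\cV$, two of which are some $\rho_j$ and $\rho_{-j}$. At a good end we therefore have $\lfloor s^2\rfloor+2<2o$. As $(o+1)^2/4\ge2o-2$, this gives $s\le o/2$.

By Lemma \ref{L:parity}, the last claim needs proof only in case (c). There $\cV=\cL$, and the character $\omega$ of the previous proof has order two. Suppose that both ends are good. An end which is a point of the line has $v=1$, so its reducibility point is $1$, and it contributes its central character to the determinant of the parameter of $\tsigma_0$. An end which is not a point of the line is symplectic, so its central character and its contribution are both trivial. Hence the determinant is $\omega$, which contradicts (c).
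\end{proof}

We now split off a bad end. Suppose that $\cL=\cL^*$ is the only full line, that the end $0$ is bad, and that $s'\le o/2$ if the other end is good. Suppose that $v(u_0)=1$ for some $u_0\in[0,o/2]$, and take $u_0$ minimal. If $\epsilon=0$ then $v(0)$ is even, so $u_0\ne0$. We call $(v(\epsilon),v(\epsilon+1),\dots,v(u_0))$ the \emph{profile}. In the following three cases we define a centred datum $\cD_2$, with a distinguished variable $y$, and an invariant linear form $\lambda$.
\begin{enumerate}
\item[(i)] $v(\epsilon)=2$. The datum is of type $A$, with the profile as dimension vector. The variable $y$ has the last colour, and $\lambda=a_1+a_2$ is the sum of the variables of the first colour. The roots in $\Psi$ are the differences between a variable and one of the preceding colour.
\item[(ii)] $\epsilon=\frac12$ and the profile is $(3,1)$. The datum is of type $A$, with dimension vector $(1,3,1)$ and variables $y';a_1,a_2,a_3;y$. Here $\Psi=\{y-a_i,\,y'-a_i\}$ and $\lambda=a_1+a_2+a_3-y'$.
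\item[(iii)] $\epsilon=0$ and the profile is $(4,1)$. The variables are $a_1,a_2,y$. The set $\Phi$ is the root system $B_2$ in $a_1,a_2$, and $W$ is its Weyl group. Here $\Psi=\{y\pm a_i\}$, $\Sigma=\Phi\cup\pm\Psi$ and $\lambda=0$.
\end{enumerate}

\begin{prop}\label{P:split}
Cut $\cL$ at $u_0$, and treat the other lines as in Lemma \ref{L:notfull}. If $u_0=\frac12$, then $\cD(\tsigma)$ is centred. In cases (i)--(iii) there are a centred datum $\cD_1$ of rank at most $m$, an invariant power series $g$ in its variables with $0\ne g(0)\in\varpi\cO$, and a specialization from $\cD_1\times\cD_2$ to $\cD(\tsigma)$ with
\[\ker\varphi=(y-g,\ \lambda-x_0).\]
Here $x_0$ is an invariant variable of $\cD_1$ in case (i) with $\epsilon=\frac12$, and $x_0=0$ otherwise.
\end{prop}
\begin{proof}
The cut is compatible with duality. It is compatible with $\nu$, except on the step from $u_0-1$ to $u_0$ and on the dual step. If the end $o/2$ is good, put $u_1=o/2-s'\ge0$. The divisors of this end belong to the roots $-x_j$ with $\rho_j$ at $u_1$, and they pass through the base point if $u_1\ge u_0$. Since $1=v(u_0)\ge u_0-u_1$, the only other possibility is $u_1=u_0-1$. This happens exactly when the member of $\cV$ at $u_0$ comes from $\tsigma_0$.

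If $u_0=\frac12$, then $u_1\ge u_0$, and a root on the exceptional step would need two members of $\cV$ at $\frac12$. So the datum is centred.

Let $u_0\ge1$. Write $\trho'\nu^{-o/2}=\trho\otimes\theta^{\mathrm{val}_E\det}$ with $\theta\equiv1$. The left side is not self-dual, so $\theta\ne1$. If the member of $\cV$ at $u_0$ is some $\rho_k$, put $x_*=x_k$ and $t_*=t_k$; these are fixed by $W$. Otherwise put $x_*=0$ and $t_*=1$. In both situations, the divisors that miss the base point are those of the roots $x_*-x_j$ with $\rho_j$ at $u_0-1$. They are given by $t_j=\theta t_*$, so that
\[\psi_{x_*-x_j}=g-x_j,\qquad g=\theta t_*-(\theta t_*)^{-1}.\]
Call $x_j$ \emph{inner} if $\rho_j$ lies at a point $|u|<u_0$ of $\cL$, and \emph{outer} otherwise. All remaining roots of $\Phi\cup\Psi$ involve only inner or only outer variables. The group $W$ is the product of an inner and an outer factor. The inner factor is generated by reflections in $\Phi$; for $\epsilon=0$ this uses that $s\notin\ZZ$, so $s>0$. Hence $\eta$ comes from the outer factor.

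Let $\cD_1$ be the centred datum on the outer variables. In case (i) with $\epsilon=\frac12$, take its product with the centred datum on one more variable $x_0$, with trivial group and $\Psi=\{x_0\}$. Put $\varphi(y)=g$ and $\iota(y)=x_*$. On all other variables $\varphi$ and $\iota$ agree. They fix the outer variables, and they send the variables of $\cD_2$ other than $y,y'$ to the $x_j$ with $\rho_j$ at the corresponding point of the profile. For $\epsilon=0$ this means that $(a_1,a_2)$ goes to $(x_j,-x_j)$ in case (i), and to $(x_i,x_j)$ with $i\ne\pm j$ in case (iii). Finally, $x_0$ in case (i) and $y'$ in case (ii) have the same image as $\sum_i a_i$.

For $\epsilon=\frac12$, the roots $x_i+x_j\in\Psi$ with $\rho_i,\rho_j$ at $\frac12$ are then the images of $x_0$ in case (i) and of the $y'-a_k$ in case (ii). The other roots of $\Phi$ and $\Psi$ match by construction, and the kernel of $\varphi$ is as stated.
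\end{proof}

\section{Lifting representations}
\begin{lemma}\label{L:deform}
Let $\cD_2$ be as in case (i) with profile $(2,1)$ or $(2,2,1)$, or as in case (ii) or (iii). Let $\ell$ be larger than an absolute constant, and let $t\in\varpi\cO$. Then every simple module has a lift on which $y$ acts by $t$ and $\lambda$ acts by $0$.
\end{lemma}
\begin{proof}
Consider first (i) and (ii). By Lemma \ref{L:centred} and (Q4), a simple module is the reduction of a product $M_1\circ\dots\circ M_k$ of lattices with dimension vectors as in (Q4). On each of them the sum of the variables of any one colour acts by zero.

Adding the same constant to all variables is an automorphism of the quiver Hecke algebra. Twisting each $M_i$ in this way by some $z_i\in\varpi\cO$ gives another lift. On it $y$ acts by $z_{i_0}$, where $M_{i_0}$ is the factor containing the colour of $y$, and $\lambda$ acts by $\sum n_iz_i$. In case (i), $n_i$ is the first entry of the dimension vector of $M_i$. In case (ii), it is the second entry minus the first. In both cases $n_i\le1$ and $\sum n_i=2$. So there is $i_1\ne i_0$ with $n_{i_1}=1$. Take $z_{i_0}=t$, $z_{i_1}=-n_{i_0}t$ and all other $z_i=0$.

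Now consider (iii). Let $\Delta=\prod_{\alpha\in\Psi}\alpha\in Z$, and choose chambers $P_-,P_+$ with $f_{P_-}=1$ and $f_{P_+}=\Delta$. The algebra $A$ acts faithfully on $\cP=\bigoplus_PS$ and preserves $\cP'=\bigoplus_Pf_PS$. By faithfulness, lifting of idempotents and Nakayama's lemma, every simple module occurs in $\cP\otimes_Z\fl$.

Let $L$ and $L'$ be the images of the inclusion $\cP'\to\cP$ and of the map $\Delta\colon\cP\to\cP'$ after applying $\otimes_Z\fl$. Their components are $f_P\bar S$ and $(\Delta/f_P)\bar S$, where
\[\bar S=S\otimes_Z\fl=\fl[a_1,a_2]/(a_1^2+a_2^2,\ a_1^2a_2^2).\]
As $\ell$ is odd, $\cN=\End_Z(S)$ acts irreducibly on $\bar S$. Since $A_{P_-,P}=\cN$ and $A_{P,P_-}=f_P\cN$, the module $L$ is simple. The same argument at $P_+$ shows that $L'$ is simple. They are not isomorphic, because $L_{P_+}=0\ne L'_{P_+}$. A product of $0,1,2,3,4$ factors that occurs as $f_P$ or $\Delta/f_P$ acts on $\bar S$, up to signs and $W$, as $1$, $a_1$, $a_1a_2$, $a_1a_2^2$, $0$. These operators have ranks $8,6,4,2,0$. So $\dim L_P+\dim L'_P=8$ for all $P$, and $\cP\otimes_Z\fl$ has length two.

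Specialize $\cP$ along the map $Z\to\cO$ given by $(a_1,a_2,y)=(t,0,t)$, where $\Delta$ vanishes. The image of $\cP'$ is non-zero at $P_-$ and zero at $P_+$. So this module is reducible over $\ql$, and its two constituents provide the required lifts of $L$ and $L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
We have $N<2e$. This follows from Lemma \ref{L:banal} or, if $r\ge7$, from $N\ge14$ and $e\ge h-4\ge N-6$. Fix $\sigma$. By Theorem \ref{T:local}, it suffices to lift all simple modules of $\cD(\tsigma)$ for one base point. If no line is full, Lemmas \ref{L:notfull} and \ref{L:centred} do this.

Otherwise, Lemma \ref{L:full} puts us in the setting of Proposition \ref{P:split}, after exchanging the ends if necessary. Note that \eqref{E:excess} provides a point with $v=1$. If $u_0=\frac12$, the datum is centred and we are done. Let $u_0\ge1$. We claim that
\[\sum_{|u|<u_0}(v(u)-1)\le4.\]
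By \eqref{E:excess} the sum is at most $N-e$, which is at most $4$ when $N=h$. For symplectic and even orthogonal groups, either $e=N$, or $e$ is odd and $N-e\le5$. In the latter case $d$ is odd, so $\trho$ is orthogonal and $s\in\ZZ$. As the end $0$ is bad, $\epsilon=\frac12$ and the sum is even. This proves the claim.

We have $v(u)\ge2$ for $|u|<u_0$, and $v(0)$ is even if $\epsilon=0$. So the profile is $(2,1)$, $(2,2,1)$, $(3,1)$ with $\epsilon=\frac12$, or $(4,1)$ with $\epsilon=0$. By Proposition \ref{P:split} and Lemma \ref{L:spec}, every simple module of $\cD(\tsigma)$ comes from a simple module $L_1\otimes L_2$ of $\cD_1\times\cD_2$. Lemma \ref{L:centred} gives a lift of $L_1$ on which $g=g(0)$ and $x_0=0$. Lemma \ref{L:deform} gives a lift of $L_2$ on which $y=g(0)$ and $\lambda=0$. Their tensor product is killed by $\ker\varphi$, and Lemma \ref{L:spec} finishes the proof. The only lower bounds on $\ell$ came from Lemma \ref{L:centred}, in rank at most $\max(r,5)$.
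\end{proof}

\section{Representations without a lift}
In this section $\ell$ is any banal prime.
\begin{lemma}\label{L:rigid}
In type $A$ with dimension vector $(2,2,2,1)$ there is a simple module $L_2$ with the following properties.
\begin{enumerate}
\item $1324321$ is a word of $L_2$.
\item None of $1323421$, $1432321$, $1343221$, $3214321$, $1324312$ is a word of $L_2$.
\item The words $1342123$ and $2134123$ are not both words of $L_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=H(13243)\circ H(21)$. The words of the first factor are $13243$, $13423$, $31243$, $31423$ and $34123$. Let $L_2$ be a constituent of $Y$ that has the word $1324321$. In every word of $Y$, the $4$ lies between the two $3$'s, some $2$ between the two $3$'s has a $1$ somewhere to its left, and the last letter is not $2$. This proves (2).

No word of $Y$ ends in $33$ or in $223$. By (Q2), $e_2e_3L_2$ is simple or zero. The character of $e_2e_3Y$ is the shuffle product of $1$, $34$ and $21$. By (Q1), $e_2e_3Y$ therefore has the same constituents as
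\[\bigl(H(1)\circ H(2134)\bigr)\oplus\bigl(H(1)\circ H(3214)\bigr).\]
In all words of the first summand the $2$ precedes the $3$, and in all words of the second the $3$ precedes the $2$. So $e_2e_3L_2$ cannot have both words $13421$ and $21341$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
\emph{The cuspidal support.} Let $M$ be a minimal Levi subgroup and let $\sigma_0$ be the trivial representation of $G_0$. Let $n_0$ be the dimension of the anisotropic kernel. The reducibility point $s'=s(1)$ of the trivial character is the point at which the trivial representation occurs in rank one. So $s'=1$, $n_0/2$ or $(n_0+1)/2$ for symplectic, orthogonal or unitary $G$. In all cases
\[0\le s'\le2,\qquad 2(r+s')\ge h+1.\]
We also have
\begin{equation}\label{E:room}
e\ge6+2|s'-1|.
\end{equation}
For $r\ge7$ this follows from $e>r$. Otherwise $2e>N\ge h\ge e+5$. Moreover $N$ is even if $|s'-1|=\frac12$, and $N=h+2$ if $|s'-1|=1$. This gives \eqref{E:room}.

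Put $u_1=e/2-s'$, and let $\epsilon\in\{0,\frac12\}$ be congruent to $u_1$ modulo $\ZZ$. Consider the line of characters $\rho\nu^u$, $u\in\epsilon+\ZZ$, with $\rho=\nu^{-e/2}$ and $\rho'=1$. It has $o=e$, and its end $o/2$ is good. As $e<N$, the end $0$ is bad by Lemmas \ref{L:banal} and \ref{L:parity}. By \eqref{E:room}, $u_1\ge2$. Moreover $u_1\ge3$ if $s'=\frac12$, and $u_1\ge4$ if $s'=0$.

Place one character $\rho_j$, $j>0$, at each of the points $\epsilon,\epsilon+1,\dots,u_1$. Place a second one at $\epsilon+1$ and at $\epsilon+2$, and also at $\epsilon$ if $\epsilon=\frac12$. This uses $\lceil u_1\rceil+3$ characters. There is room for them, because
\[u_1+3\le\frac{h+1}2-s'\le r.\]
Complete them to $r$ characters by unramified characters on pairwise distinct and pairwise non-dual lines, none of which is self-dual.

We are in case (i) of Proposition \ref{P:split}, with $u_0=\epsilon+3$ and profile $(2,2,2,1)$. The datum $\cD_1$ has $\Phi_1=\emptyset$, and its group has order at most two, so we may take $\eta=1$. Let $\xi_1=x_*,\xi_2,\dots,\xi_k$ be the variables at the points $u_0,\dots,u_1$; there are none if $u_1<u_0$. The set $\Psi_1$ consists of the roots $\xi_{i+1}-\xi_i$, the root $-\xi_k$ (replaced by $-\xi_k-\xi_{k-1}$ if $s'=0$), and $x_0$ if $\epsilon=\frac12$. These roots are linearly independent, and their span contains $x_*$ and $x_0$.

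\emph{The representation.} Since $\Phi_1=\emptyset$, the action of $A(\cD_1)$ on $\bigoplus_PS_1$ descends to $\bigoplus_P\fl$, where $S_1$ is the power series ring of $\cD_1$. The image of $\bigoplus_Pf_PS_1$ spans a non-zero submodule, supported on the chambers where all roots of $\Psi_1$ are negative. Let $L_1$ be a constituent of it, and let $L_2$ be as in Lemma \ref{L:rigid}.

Write $a_i,b_i,c_i$ ($i=1,2$) for the variables of $\cD_2$ of colours $1,2,3$. Through $\iota$, they and $y$ are linear forms on $\mathbb R^r$. We consider generic points very close to
\[(a_1,c_1,b_1,y,c_2,b_2,a_2)=(-8,-4,-2,0,4,6,8),\qquad\xi_i=0.\]
Their word is $1324321$. All roots of $\Psi_1$ vanish at the displayed point, so their signs near it can be prescribed arbitrarily. Let $P$ be the chamber of such a generic point at which they are all negative. The module $L$ obtained from $L_1\otimes L_2$ by Lemma \ref{L:spec} has $L_P\ne0$, so it is simple. By Theorem \ref{T:local}, it suffices to show that $L$ has no lift.

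\emph{The obstruction.} Suppose that $\tilde L$ is a lift, and let $z$ be an eigenvalue of $S$ on $\tilde L_P\otimes\ql$. Through $\varphi$ we evaluate $z$ on the variables of $\cD_1\times\cD_2$. Changing the sign of a single root of $\Psi_1$, and of no other root of $\Psi$, leads from $P$ to a chamber on which $L$ vanishes. By Lemma \ref{L:weight}, $z$ vanishes on $\Psi_1$, hence on $x_*$ and $x_0$. Therefore
\begin{equation}\label{E:ends}
z(y)=g(0)\ne0,\qquad z(a_1)+z(a_2)=0.
\end{equation}

Next we keep $a_1,a_2$ and the outer variables fixed, and move the others. Each change in the following table reverses the order of exactly one pair of variables of neighbouring colours.
\[
\begin{array}{l|c|c}
\text{change}&\text{reversed pair}&\text{new word}\\\hline
c_2=-1&c_2,\ y&1323421\\
c_1=1,\ b_1=2&c_1,\ y&1432321\\
b_1=5&b_1,\ c_2&1343221\\
c_1=-10,\ b_1=-9&a_1,\ b_1&3214321\\
b_2=9&a_2,\ b_2&1324312
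\end{array}
\]
By Lemma \ref{L:rigid}(2) and Lemma \ref{L:weight}, $z$ takes the same value on the two members of each pair. Thus
\[z(a_1)=z(b_1)=z(c_1)=z(c_2)=z(y),\qquad z(a_2)=z(b_2).\]
By \eqref{E:ends} these two values are $g(0)$ and $-g(0)$, so they are different.

Finally put $b_1=9$ and $c_2=10$, with either $b_2=6$ or $b_2=-9$. Every pair of neighbouring colours that is reversed now consists of one of $a_2,b_2$ and one of the other five variables. So $z$ does not vanish on its difference. By Lemma \ref{L:weight}, the resulting words $1342123$ and $2134123$ are both words of $L_2$. This contradicts Lemma \ref{L:rigid}(3).
\end{proof}

\begin{rem}\label{R:torsion}
Williamson's results imply that the bound $\ell>C(r)$ cannot be dropped. Take $G$ split of rank $k^2$, and take unramified characters on a non-self-dual line with multiplicities $(1,2,\dots,k,\dots,2,1)$. This gives the quiver Hecke algebra of type $A$ with that dimension vector. In characteristic zero, any simple module is a convolution product of twists, as in the proof of Lemma \ref{L:deform}, of modules on which the variables are nilpotent. Twisting does not change the character. The number of simple modules with nilpotent variables does not depend on the characteristic. So if all simple modules lift, the decomposition matrix of the algebra is trivial.

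By \cite[\S\S3, 4.1]{Wil14}, this excludes $\ell$-torsion in the stalks and costalks of the intersection complexes of Schubert varieties for $\GL_k$. By \cite{Wil17}, such torsion exists for primes $\ell$ that are exponentially large in $k$. If $q$ is a primitive root modulo such a prime and $k$ is large, then $\ell$ is banal and $e=\ell-1>h$, but some irreducible representation does not lift.
\end{rem}

\begin{rem}
Both parts of Theorem \ref{T:main} were proved for every classical group with $N<2e$ or $r\ge7$. We do not treat the non-split orthogonal and non-quasi-split unitary groups with $r\le6$ and $2e\le N$, and we do not determine the best constant $C(r)$.
\end{rem}

\end{document}
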